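\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{criterion}{Criterion}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title[Finiteness of relative equilibria in curved space]{Finiteness of relative equilibria in the curved $n$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Smale's sixth problem for the gravitational $n$-body problem in spaces of constant curvature $\kappa\ne0$. We prove that, for $n\le6$ and masses outside an algebraic hypersurface, the hyperbolic space $\mathbb H^3_\kappa$ carries only finitely many classes of relative equilibria with given frequencies. Neither the hypersurface nor the bound on the number of classes depends on the curvature or on the frequencies. The same holds for the relative equilibria and fixed points of $\mathbb S^3_\kappa$ whose configuration lies on a great sphere. This proves the generic finiteness conjecture of Diacu, Stoica, and Zhu in $\mathbb H^3$ and $\mathbb S^2$ for up to six bodies. For every larger $n$ we obtain finiteness in $\mathbb H^3_\kappa$ on a nonempty open set of masses. The proofs use no computer. A valuation turns an infinite family of relative equilibria into a linear relation among paths in a tree, and a parity argument excludes this relation.
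\end{abstract}

\maketitle
\tableofcontents

\part{\rm INTRODUCTION}

We begin by stating the question, placing it in context, and describing what we prove.

\section{The problem}

In the curved $n$-body problem, point masses $m_1,\dots,m_n>0$ move on the sphere $\mathbb S^3_\kappa$ or in the hyperbolic space $\mathbb H^3_\kappa$ under the cotangent potential. A relative equilibrium is a solution carried rigidly by a one-parameter group of isometries. Diacu showed that there are five types of them, and asked whether given masses admit finitely many classes or a continuum, \cite[Section 22.1]{D}. This is the curved form of Smale's sixth problem, \cite{Sm}.

Curved spaces have no dilations, so one must first fix the size of the configuration. This can be done through the frequencies of rotation or through the moment of inertia. Diacu, Stoica, and Zhu proposed the conjecture that the number of classes of a given size is finite for generic masses, \cite{DSZ}; see also \cite[Section 1]{ZZ} and \cite[Section 2.4]{Z}.

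\section{Importance}

Relative equilibria mark the values of the energy and angular momentum at which the integral manifolds can change their topology, and they are the usual starting point for stability and perturbation theory. Finiteness is the first requirement for classifying them. It cannot simply be imported from the Euclidean problem, since curved configurations need not be small. On the sphere, some hypothesis on the masses is unavoidable: two equal masses have a continuum of classes with the same moment of inertia, \cite{DSZ}.

\section{History}

In the Euclidean plane, Hampton and Moeckel proved finiteness for four bodies, \cite{HM}, and Albouy and Kaloshin for five bodies with generic masses, \cite{AK}. Jensen and Leykin recovered the latter theorem by a tropical computation, \cite{JL}. Recent preprints treat all positive masses for five bodies, \cite{To}, \cite{CT5}, \cite{LL}, and begin to do so for six, \cite{CT6}. Xia obtained finiteness for any number of bodies when most masses are successively very small, \cite{X}.

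In curved space, Diacu, Stoica, and Zhu characterized relative equilibria variationally and counted the geodesic ones in $\mathbb H^3$, \cite{DSZ}. Zhao and Zhu showed that every such configuration in $\mathbb H^3$ lies in a hyperbolic plane, \cite{ZZ}. Zhu proved compactness theorems and conditional lower bounds, \cite{Z}, and Tibboel proved finiteness for polygonal configurations, \cite{Ti}. We know of no earlier finiteness theorem for five or more bodies that places no restriction on the shape.

Our method borrows three ideas. The study of a hypothetical continuum through valuations comes from \cite{HM}. Complex isotropic coordinates and their clusters come from \cite{AK}. The device of giving the masses distinct valuations comes from \cite{JL}. The tree attached to finitely many points of a valued field is standard, see \cite{MS}.

\section{Results}

Our main result is Theorem \ref{main}. For each $n\le6$ it gives a nonzero polynomial $D$ and an integer $N$ such that masses with $D(m_1,\dots,m_n)\ne0$ have at most $N$ classes of relative equilibria in $\mathbb H^3_\kappa$, for every curvature and every choice of frequencies. Elliptic, hyperbolic, and elliptic-hyperbolic motions are all covered. So are the simply and doubly rotating relative equilibria and the fixed points of $\mathbb S^3_\kappa$ whose configuration lies on a great sphere. Corollary \ref{inertia} gives the version with fixed moment of inertia. Theorem \ref{many} proves finiteness in $\mathbb H^3_\kappa$ for every $n$, when six masses are generic and the others decrease at an explicit rate.

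We do not settle the whole conjecture. Generic masses with $n\ge7$, and the 3-dimensional configurations of $\mathbb S^3_\kappa$, are not covered.

Part 2 writes the equations in terms of cross-ratios and derives from them a linear relation among paths in a tree. Part 3 shows that no such relation exists for six bodies or fewer. Part 4 proves the finiteness theorems, and Part 5 shows where the method stops.

\part{\rm BACKGROUND AND EQUATIONS}

Here we pass from relative equilibria to an algebraic system, and from that system to a tree. We use basic facts about valuations, \cite{EP}, and about semialgebraic sets, \cite{BCR}.

\section{Relative equilibria}

Let $\sigma$ be the sign of $\kappa$. The bodies lie on
$$
\mathbb M^3_\kappa=\{(w,x,y,z)\ |\ w^2+x^2+y^2+\sigma z^2=\kappa^{-1}\},
$$
with $z>0$ if $\kappa<0$, at points ${\bf q}_i$ such that ${\bf q}_i\ne\pm{\bf q}_j$ for $i\ne j$. In suitable coordinates, every relative equilibrium combines a rotation of frequency $\alpha$ in the plane $wx$ with a circular ($\kappa>0$) or hyperbolic ($\kappa<0$) rotation of frequency $\beta$ in the plane $yz$, \cite{D}. The frequencies are allowed to vanish.

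Multiplying all positions by $|\kappa|^{1/2}$, we pass to $\mathbb M^3_\sigma$. There we write $c_{ij}$ and $s_{ij}$ for the cosine and sine of the distance $d_{ij}$ between ${\bf q}_i$ and ${\bf q}_j$, taken hyperbolic if $\sigma=-1$. We put
$$
U=\sum_{1\le i<j\le n}m_im_j\frac{c_{ij}}{s_{ij}},\qquad
I=\sum_{i=1}^nm_i(w_i^2+x_i^2),\qquad
\lambda=\frac{\alpha^2-\sigma\beta^2}{|\kappa|^{3/2}}.
$$
The following is proved in \cite{DSZ}; see also \cite[Section 2.3]{Z}.

\begin{criterion}{\bf (Relative equilibria as critical points)}
A configuration generates a relative equilibrium with frequencies $\alpha,\beta$ if and only if, after rescaling, it is a critical point of $U+\frac\lambda2I$.
\end{criterion}

\begin{definition}
A $\lambda$-configuration is a critical point of $U+\frac\lambda2I$ which, if $\sigma=1$, lies on a great sphere. For $\lambda\ne0$, two of them are in the same class if they differ by an isometry preserving the planes $wx$ and $yz$. For $\lambda=0$, all isometries are allowed.
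\end{definition}

Allowing only the identity components of these groups would change the number of classes by a bounded factor. The hyperbolic case of the next statement is due to Zhao and Zhu, \cite{ZZ}, and the spherical case appears in \cite{DSZ}.

\begin{proposition}\label{plane}{\bf (Reduction to a surface)}
Every class has a representative on the surface $y=0$ or, for $\sigma=1$, on one of the surfaces $y=0$ and $w=0$.
\end{proposition}

\begin{proof}
For $\sigma=-1$ write $(y_i,z_i)=\rho_i(\sinh b_i,\cosh b_i)$ with $\rho_i>0$. Differentiation in $b_i$ gives
$$
\sum_{j\ne i}m_j\rho_js_{ij}^{-3}\sinh(b_i-b_j)=0 .
$$
Taking the largest $b_i$, we see that all the $b_j$ agree. A hyperbolic rotation makes them zero.

For $\sigma=1$ the case $\lambda=0$ is clear. If $\lambda\ne0$, let $E\ne\mathbb R^4$ be the span of the ${\bf q}_i$, and let $\Pi$ be the orthogonal projection on the plane $wx$. The gradient of $U$ at ${\bf q}_i$ lies in $E$, and that of $I$ is $2m_i\Pi{\bf q}_i$ plus a multiple of ${\bf q}_i$. So $\Pi$ preserves $E$ and $E^\perp$. Hence $E^\perp$ contains a nonzero vector of the plane $wx$ or of the plane $yz$, which we rotate onto the $w$-axis or the $y$-axis.
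\end{proof}

On $y=0$ let ${\bf q}_0=(0,0,0,1)$, and on $w=0$ let ${\bf q}_0=(0,1,0,0)$. In each case $I$ equals $\pm\sum m_ic_{0i}^2$ up to an additive constant. After replacing $\lambda$ by $-\lambda$ if necessary, we are left with the critical points, on $(\mathbb H^2)^n$ or $(\mathbb S^2)^n$, of
\begin{equation}\label{F}
F=\sum_{1\le i<j\le n}m_im_j\frac{c_{ij}}{s_{ij}}+\frac\lambda2\sum_{i=1}^nm_ic_{0i}^2 .
\end{equation}
On a given surface, the class is determined by the \emph{distance vector} $(c_{ij})_{0\le i<j\le n}$. When $\lambda=0$ we omit its entries $c_{0i}$.

\section{The algebraic system}

We attach two complex numbers $\xi_i,\eta_i$ to each of ${\bf q}_0,\dots,{\bf q}_n$. In $\mathbb H^2$, we let $\xi_i$ be the coordinate in the upper half-plane and put $\eta_i=\bar\xi_i$. In $\mathbb S^2$, we let $\xi_i$ be a stereographic coordinate, chosen so that no $\xi_i$ is $0$ or $\infty$, and put $\eta_i=-1/\bar\xi_i$. The usual distance formulas become
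\begin{equation}\label{cross}
c_{ij}=1-2A_{ij},\qquad
A_{ij}=\frac{(\xi_i-\xi_j)(\eta_i-\eta_j)}{(\xi_i-\eta_i)(\xi_j-\eta_j)},
\end{equation}
\begin{equation}\label{sine}
s_{ij}^2=4\sigma A_{ij}(1-A_{ij}).
\end{equation}
Exchanging $\xi_j$ and $\eta_j$ replaces $A_{ij}$ by $1-A_{ij}$.

Thus $F$ extends locally to a holomorphic function of the $2n+2$ variables $\xi_i,\eta_i$. At a real critical point its partial derivatives with $i\ge1$ vanish, because on the real locus $\eta_i$ is an antiholomorphic function of $\xi_i$ with nonzero derivative. The other two partial derivatives then vanish as well, because $\xi_0\ne\eta_0$ and $F$ is invariant under simultaneous translations and dilations of all the variables.

\begin{definition}
Let $K$ be a field of characteristic zero, $m_i\in K^*$, and $\lambda\in K$. An algebraic solution over $K$ consists of elements $\xi_0\ne\eta_0$, of $2n$ distinct elements $\xi_1,\eta_1,\dots,\xi_n,\eta_n$, and of roots $s_{ij}$ of \eqref{sine}, such that
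\begin{equation}\label{system}
\sigma\sum_{1\le i<j\le n}m_im_js_{ij}^{-3}\,\delta A_{ij}+\lambda\sum_{i=1}^nm_ic_{0i}\,\delta A_{0i}=0
\end{equation}
for every directional derivative $\delta$ in the $2n+2$ variables.
\end{definition}

The left side of \eqref{system} is $-\frac12\delta F$, so every critical point of \eqref{F} gives an algebraic solution over $\mathbb C$.

\section{The tree of a solution}

Consider an algebraic solution over an algebraically closed field $K$, with a valuation $v\colon K^*\to G$ that is trivial on $\mathbb Q$. The group $G$ is an ordered $\mathbb Q$-vector space. We write $a\ll b$ if $k|a|<b$ for all positive integers $k$.

Let $Z$ be the set of all the $\xi_i$ and $\eta_i$. A \emph{cluster} is a set of the form $\{\zeta\in Z\ |\ v(\zeta-a)\ge r\}$, with $a\in Z$ and $r\in G\cup\{\infty\}$. Two clusters are nested or disjoint. Joining each cluster $X\ne Z$ to the smallest cluster $X^+$ that strictly contains it, we obtain a finite tree $T$ whose leaves are the points of $Z$. If $X$ has at least two points, let $r(X)$ be the minimum of $v(a-b)$ on $X$. We then call the edge from $X$ to $X^+$ \emph{inner} and give it the length $r(X)-r(X^+)>0$.

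Let $\gamma_i$ be the path in $T$ from $\xi_i$ to $\eta_i$. We call $\gamma_0$ the \emph{axis} and $\gamma_1,\dots,\gamma_n$ the \emph{lines}. The \emph{overlap} $P_{ij}=P_{ji}$ is the set of edges common to the lines $\gamma_i$ and $\gamma_j$. The \emph{bridge} $B_i$ is the set of edges of the shortest path from the axis to $\gamma_i$. Overlaps and bridges are paths of inner edges, possibly empty. We identify them with their indicator functions and denote their lengths by $|P_{ij}|$ and $|B_i|$. When $\lambda=0$, everything that concerns bridges or $v(\lambda)$ is to be ignored.

Put $\mu_i=v(m_i)$ and $\mu_0=v(\lambda)$. Let $\Lambda$ be the largest of the quantities
\begin{equation}\label{sizes}
\tfrac12|P_{ij}|-\mu_i-\mu_j,\qquad 2|B_i|-\mu_0-\mu_i .
\end{equation}
With $h_i=\Lambda+2\mu_i$, we have
\begin{equation}\label{ineq}
|P_{ij}|\le h_i+h_j,\qquad 4|B_i|\le h_0+h_i .
\end{equation}
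An overlap or a bridge is \emph{tight} if it gives equality in \eqref{ineq}.

\begin{proposition}\label{dependent}{\bf (The dominant forces give a relation)}
If $\Lambda>-\mu_i-\mu_j$ for all $0\le i<j\le n$, then the tight paths are linearly dependent over $\mathbb Q$.
\end{proposition}

\begin{proof}
For an inner edge $e$ with cluster $X_e$, choose $a\in X_e$. Let $\delta_e$ be the derivative in the direction $\delta_e\zeta=\zeta-a$ for $\zeta\in X_e$, and $\delta_e\zeta=0$ otherwise. For distinct $p,q\in Z$, let $\chi_{pq}(e)$ be $1$ if $p,q\in X_e$, and $0$ otherwise. Then
$$
\frac{\delta_e(p-q)}{p-q}\equiv\chi_{pq}(e),\qquad
v(p-q)=r(Z)+\sum_e\chi_{pq}(e)|e|,
$$
where $\equiv$ means equality up to an element of positive valuation. If $A_{ij}\ne0$, it follows from \eqref{cross} that
\begin{equation}\label{log}
\frac{\delta_eA_{ij}}{A_{ij}}\equiv k_{ij}(e),\qquad v(A_{ij})=\sum_ek_{ij}(e)|e| .
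\end{equation}
Here $k_{ij}(e)$ is $1$ if $e$ separates $\{\xi_i,\xi_j\}$ from $\{\eta_i,\eta_j\}$, it is $-1$ if $e$ separates $\{\xi_i,\eta_i\}$ from $\{\xi_j,\eta_j\}$, and it is $0$ otherwise. We now examine the terms of \eqref{system} for $\delta=\delta_e$.

Suppose $P_{ij}$ is nonempty. After exchanging $\xi_j$ and $\eta_j$ if necessary, which only changes the sign of the term, we have $k_{ij}=P_{ij}$. So $v(A_{ij})=|P_{ij}|$ and $v(s_{ij})=\frac12|P_{ij}|$. The term is the product of $\delta_eA_{ij}/A_{ij}\equiv P_{ij}(e)$ and a factor that does not depend on $e$ and has valuation $\mu_i+\mu_j-\frac12|P_{ij}|$.

If $P_{ij}$ is empty, then $v(A_{ij})\le0$ and $v(1-A_{ij})\le0$, so both equal $v(s_{ij})$. The term then has valuation at least $\mu_i+\mu_j$.

If $B_i$ is nonempty, then $k_{0i}=-B_i$ and $v(A_{0i})=v(c_{0i})=-|B_i|$. The term is the product of $\delta_eA_{0i}/A_{0i}\equiv-B_i(e)$ and a factor that does not depend on $e$ and has valuation $\mu_0+\mu_i-2|B_i|$.

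If $B_i$ is empty, then either $A_{0i}=\delta_eA_{0i}=0$, or \eqref{log} gives $v(A_{0i})\ge0$. The term then has valuation at least $\mu_0+\mu_i$.

Multiply \eqref{system} by an element of valuation $\Lambda$ and pass to the residue field. Only the tight paths survive, with nonzero coefficients independent of $e$. So they are dependent over a field of characteristic zero, and therefore over $\mathbb Q$.
\end{proof}

\part{\rm PATHS IN TREES}

This part is purely combinatorial. We consider a finite tree $T$ whose inner edges have positive lengths in $G$, with an axis and $n$ lines, the lines having $2n$ distinct leaves as ends. We assume \eqref{ineq}, where $h_i=\Lambda+2\mu_i$ and
\begin{equation}\label{scales}
0<\mu_1\ll\mu_2\ll\dots\ll\mu_n\ll\Lambda,\qquad \mu_0\ll\Lambda .
\end{equation}
Then $h_1,\dots,h_n$ are linearly independent over $\mathbb Q$, although $h_0$ may depend on them. Our aim is the following result.

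\begin{proposition}\label{independent}{\bf (Independence of the tight paths)}
If $n\le6$, the tight paths are linearly independent over $\mathbb Q$.
\end{proposition}

\section{Relations and shadows}

A \emph{relation} is an identity of functions on the edges,
\begin{equation}\label{relation}
\sum_{1\le i<j\le n}\tau_{ij}P_{ij}+4\sum_{i=1}^n\tau_{0i}B_i=0,
\end{equation}
with rational coefficients $\tau_{ij}=\tau_{ji}$ that vanish for the paths that are not tight.

\begin{lemma}\label{balance}{\bf (Balance)}
If a relation has $\sum_i\tau_{0i}=0$, then $\sum_{0\le j\le n,\,j\ne i}\tau_{ij}=0$ for every $i\ge1$.
\end{lemma}

\begin{proof}
Summing \eqref{relation} against the edge lengths gives
$$\sum_{0\le i<j\le n}\tau_{ij}(h_i+h_j)=0.$$
The coefficient of $h_0$ vanishes, and $h_1,\dots,h_n$ are independent.
\end{proof}

Let $\bar T$ be obtained from $T$ by contracting every inner edge of length $\ll\Lambda$. We measure lengths in $\bar T$ modulo the elements $\ll\Lambda$, and write $L$ for the class of $2\Lambda$. In $\bar T$, two lines have at most length $L$ in common, and every line comes within distance $L/4$ of the axis. The image of a tight overlap is a path of length $L$, which we call its \emph{shadow}.

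A \emph{tip} of a subtree $H$ of $\bar T$ is a vertex of valence one in $H$. The edge of $H$ at a tip is its \emph{terminal edge}. We will use three facts repeatedly.

\begin{itemize}
\item[(S1)] If two lines contain a shadow, it is their whole intersection in $\bar T$. So at most one line contains two given distinct shadows.
\item[(S2)] If two distinct shadows start at the same vertex along the same edge, they branch apart. So no line contains both, and that edge lies on at least four lines. A subtree containing both shadows has at least three tips.
\item[(S3)] A path contains the terminal edges of at most two tips of $H$. If two lines contain the terminal edges of the tips $a$ and $a'$, then each of them meets $H$ in $[a,a']$, whose length is at most $L$. So a shadow contained in $H$ and in one of these lines equals $[a,a']$.
\end{itemize}

\begin{lemma}\label{one}{\bf (A single shadow)}
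Tight overlaps with the same shadow are linearly independent.
\end{lemma}

\begin{proof}
Suppose they satisfy a nontrivial relation, and discard those with coefficient zero. They all contain some edge $e$. Fix an end $u$ of $e$. Let $a_{ij}$ be the distance from $u$ to the end of $P_{ij}$ on the same side of $e$, and $b_{ij}$ the distance from $u$ to the other end.

For each vertex $p$, the coefficients of the paths that end at $p$ add up to zero. Indeed, subtract from \eqref{relation}, evaluated on the edge at $p$ that leads towards $e$, its values on the other edges at $p$. Hence
\begin{equation}\label{test}
\sum\tau_{ij}\bigl(\psi(b_{ij})-\varphi(a_{ij})\bigr)=0
\end{equation}
for all functions $\varphi,\psi\colon G\to\mathbb Q$.

Let $k$ be the largest index that occurs, and compute modulo the elements $\ll\mu_k$. Then $a_{ij}+b_{ij}$ equals $2\Lambda+2\mu_k$ if $k\in\{i,j\}$, and $2\Lambda$ otherwise. The classes of the $a_{kj}$ are distinct. Otherwise two overlaps $P_{kj}$ and $P_{kl}$, both on $\gamma_k$, would share a path of length $2\Lambda+2\mu_k$. That path would lie in $P_{jl}$, whose length is at most $2\Lambda$.

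Let $\theta$ be the largest class of the $a_{kj}$. Let $\varphi$ be the indicator of $a<\theta$, and $\psi$ the indicator of $b>2\Lambda-\theta$. The bracket in \eqref{test} is $1$ for the single overlap with $a_{kj}=\theta$, and $0$ for all the others. This is a contradiction.
\end{proof}

\section{The bridges}

The next lemma is what allows us to treat every value of $\lambda$, even one that is algebraically related to the masses.

\begin{lemma}\label{bridges}{\bf (The bridge coefficients cancel)}
If $n\le6$, every relation has $\sum_i\tau_{0i}=0$.
\end{lemma}

\begin{proof}
The image in $\bar T$ of a tight bridge is the path $S_y$ from the axis to a vertex $y$ at distance $L/4$. Collecting equal images and discarding zero coefficients, we obtain from \eqref{relation}
\begin{equation}\label{coarse}
\sum_CN_C\,C+\sum_{y\in Y}N_y\,S_y=0 .
\end{equation}
In this proof, shadows are only those $C$ that occur in \eqref{coarse}, and the paths $S_y$, $y\in Y$, are called \emph{stems}. Suppose $\sum N_y\ne0$. Taking lengths, we also get $\sum N_C\ne0$.

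For each $y\in Y$ choose a line $g_y$ whose point nearest to the axis is $y$. It lies in the part of $\bar T$ beyond $y$, as seen from the axis. So the lines $g_y$ are disjoint and contain no edge of any stem. The last edge of $S_y$ lies in no other stem, so it lies in a shadow.

Let $H$ be the smallest subtree containing the shadows. Call a tip of $H$ \emph{exposed} if its terminal edge lies in no stem. By \eqref{coarse}, at least two shadows start at an exposed tip, so (S2) applies there.

\smallskip
\emph{Case 1: there are two exposed tips $a,a'$.} Each terminal edge lies on at least four lines, so at least two lines contain both. By (S3), some shadow $C$ starting at $a$ comes from two lines that miss the terminal edge of $a'$. The same holds, with the roles exchanged, for a shadow $C'$ starting at $a'$. Thus $n=6$, and we can relabel the lines so that $\gamma_1,\gamma_2$ contain $C_0=[a,a']$, the lines $\gamma_3,\gamma_4$ give $C$, and $\gamma_5,\gamma_6$ give $C'$.

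The shadows starting at $a$ are exactly $C_0$ and $C$, and those starting at $a'$ are exactly $C_0$ and $C'$. So these three contribute $N_{C_0}(C_0-C-C')$ to \eqref{coarse}. Any further shadow comes from one of $\gamma_3,\gamma_4$ and one of $\gamma_5,\gamma_6$. Let $p$ and $p'$ be the vertices where $C$ and $C'$ leave $C_0$.

If $p\ne p'$, such a mixed pair meets only in a proper part of $C_0$, so there is no further shadow. The function $C_0-C-C'$ is nonzero on $[p,p']$, on $C\setminus C_0$, and on $C'\setminus C_0$. Hence all six lines contain edges of stems, which is false for $g_y$.

If $p=p'$, all lines contain $p$, so $Y$ has a single element $y$. The lengths of $C\setminus C_0$ and $C'\setminus C_0$ add up to $L$, so these paths cannot both lie in $S_y$. There must therefore be a further shadow, say that of $\gamma_3$ and $\gamma_5$. It starts at $p$. Its last edge lies on no other line, since the pairs $\gamma_3,\gamma_4$ and $\gamma_5,\gamma_6$ have only length $L$ in common. So this edge lies in $S_y$.

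Now $\gamma_1,\gamma_3,\gamma_5$ use the three possible pairs among three edges at $p$. One of these lines avoids the edge leading towards the axis, so $p$ is within $L/4$ of the axis. As $p\in g_y$, we get $p=y$. But an edge that ends at distance $L$ from $y$ cannot lie in $S_y$.

\smallskip
In the remaining cases there is at most one exposed tip. Then \emph{no line $g_y$ contains a shadow}. Otherwise the part of $H$ beyond $y$ would be a single path, of length at least $L$, ending at the exposed tip, and the shadows starting at that tip could not branch apart. So all shadows come from the other $n-|Y|$ lines.

\smallskip
\emph{Case 2: there is exactly one exposed tip $a$.} If $|Y|\ge2$, at most four lines are available, and by (S2) they all contain the terminal edge of $a$. So does every shadow, and \eqref{coarse} gives $\sum N_C=0$, a contradiction.

If $Y=\{y\}$, the other terminal edges lie in $S_y$. So $H$ has exactly three tips and one branch vertex $p$, and two of its three legs lie in $S_y$. The third leg, $[p,a]$, is shorter than $L$, because two shadows starting at $a$ branch apart. Hence a shadow contains the first edge of $[p,a]$ if and only if it contains one of the two edges of $S_y$ at $p$, and no shadow contains both of these. The left side of \eqref{coarse} therefore equals $-2N_y\ne0$ on the first edge of $[p,a]$.

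\smallskip
\emph{Case 3: no tip is exposed.} Then $H$ lies in the subtree spanned by the stems. If $|Y|\le2$, that subtree can contain a path of length $L$ only if $Y=\{y,y'\}$ and the two stems start at different points of the axis. It is then the path $[y,y']$, on which the stems are intervals $[0,L/4]$ and $[s,s+L/4]$. Take boundaries in \eqref{coarse} and reduce the positions modulo $L\mathbb Z$. The shadows disappear, and we obtain, as a formal sum of points,
$$
N_y\bigl(\langle L/4\rangle-\langle0\rangle\bigr)+N_{y'}\bigl(\langle s+L/4\rangle-\langle s\rangle\bigr)=0 .
$$
This forces $s\in L\mathbb Z$ and $N_y+N_{y'}=0$, a contradiction.

If $|Y|\ge3$, take three points of $Y$. The last edge of each of their stems lies on two of the at most three available lines, and no line contains all three edges. So there are three lines, one through each pair of these edges. The three shadows run from the branch vertex $o$ of the three points to the points themselves, so $o$ is at distance $L$ from each of them. But $o$ lies on one of the three stems, whose length is $L/4$.
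\end{proof}

\section{A parity argument}

\begin{lemma}\label{parity}{\bf (Parity)}
Let $n\le6$. If an integer combination $\sum\tau_{ij}P_{ij}$ of tight overlaps vanishes modulo $4$, then all the $\tau_{ij}$ are even.
\end{lemma}

\begin{proof}
Suppose not. Among the overlaps with odd coefficient, choose a minimal nonempty collection $\mathcal O$ that covers each edge of $T$ an even number of times. Divide $\mathcal O$ into \emph{families} of overlaps with the same shadow. The \emph{members} of a family are the indices that occur in it.

\smallskip
\emph{Step 1: every family has an even number of overlaps.} Otherwise the shadows of the odd families cover each edge of $\bar T$ an even number of times. Let $H$ be the subtree they span. By (S2), it has at least three tips, and each terminal edge lies on at least four lines. By (S3), we must have $n=6$, exactly three tips $a,b,c$, and exactly two lines through each pair of terminal edges. By (S3) again, the shadows of the odd families are $[a,b]$, $[a,c]$, and $[b,c]$. After relabelling, they belong to $P_{12}$, $P_{34}$, and $P_{56}$.

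Any other tight overlap, say $P_{13}$, has a shadow that starts at the branch vertex of $H$ and runs beyond a tip. Its last edge lies on no other line, since the pairs $\gamma_1,\gamma_2$ and $\gamma_3,\gamma_4$ have already parted at that tip. So its coefficient is divisible by $4$. The three terminal edges now give
$$
\tau_{12}+\tau_{34}\equiv\tau_{12}+\tau_{56}\equiv\tau_{34}+\tau_{56}\equiv0\pmod4 .
$$
Hence $\tau_{12}$ is even, a contradiction.

\smallskip
\emph{Step 2: the possible arrangements.} By Step 1, the sum modulo $2$ of a family is supported in the two subtrees of $T$ that are contracted to the ends of its shadow. By minimality, the families cannot be split into two groups whose shadows have no end in common. Call an end of a shadow \emph{free} if it is not an end of the shadow of another family. At a free end, the sum modulo $2$ of the family vanishes.

Each family has at least three members, and by (S1) two families have at most one member in common. Call a family with three members a \emph{triple}. Since $n\le6$, the only possibilities are:
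\begin{itemize}
\item[(a)] a single family;
\item[(b)] a family with four members and a triple, with one common member;
\item[(c)] two triples;
\item[(d)] three or four triples, any two having one common member and no three having a common member.
\end{itemize}

A triple consists of two overlaps $P_{ji}$ and $P_{jk}$ on a line $\gamma_j$. If its shadow has a free end, the two overlaps end at the same vertex of $T$ there. Their difference is then, up to sign, a path at the other end, which we call the \emph{segment} of the triple. Its length is $|h_i-h_k|$. By the independence of $h_1,\dots,h_n$, the segments of different triples have different nonzero lengths.

\smallskip
\emph{Step 3: cases {\rm(c)} and {\rm(d)}.} In case (c), the two shadows have exactly one common end, so each has a free end. The two segments must coincide, which is impossible.

In case (d), two shadows $C_1,C_2$ have a common end $o$. They lie on a common line $\gamma$, on opposite sides of $o$. The shadow of any other family is the intersection of a line that meets $\gamma$ in $C_1$ with a line that meets $\gamma$ in $C_2$. Both of these lines leave $\gamma$ at $o$, so that shadow also ends at $o$. Thus all the shadows leave $o$, along different edges $e_1,e_2,\dots$, and their other ends are free.

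Suppose there are three triples. The three lines that join $e_1,e_2,e_3$ in pairs meet at one vertex $p$ of $T$. Take a triple, and let $i,k$ be the members it shares with the others, so that $P_{ik}$ ends at $p$. If $P_{ik}\in\mathcal O$, then $p$ is an end of the segment. Otherwise the triple is $\{P_{ji},P_{jk}\}$, and the shorter of these paths ends where $\gamma_i$ and $\gamma_k$ part, which is again $p$. So the three segments start at $p$ and have different lengths. The last edge of the longest is covered only once, a contradiction.

If there are four triples, every line joins two of $e_1,\dots,e_4$. The ends of every segment are then branch vertices of the subtree of $T$ spanned by these four edges. There are at most two such vertices, so the four segments coincide, again a contradiction.

\smallskip
\emph{Step 4: cases {\rm(a)} and {\rm(b)}.} Let $\mathcal Q$ be the only family in case (a), and the family with four members in case (b). Let $e$ be an edge of its shadow, regarded as an edge of $T$, and let $u$ be an end of $e$.

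In case (b), let $l$ be the common member. The two shadows lie on $\gamma_l$ on opposite sides of a common end, so the triple $\{P_{ji},P_{jk}\}$ has a free end and a segment $S$. We claim that $S$ lies on a path issuing from $u$. This is clear if $S\subset\gamma_l$, and in particular if $j=l$. In the remaining case we may take $i=l$, with $P_{jk}$ longer than $P_{jl}$. Then $S$ starts at the vertex where $\gamma_j$ leaves $\gamma_l$ and moves away from $\gamma_l$, which proves the claim.

For a vertex $p$ of $T$, let $\Phi(p)$ be the indicator of $[u,p]$, taken with the sign $+$ if $[u,p]$ contains $e$ and with the sign $-$ otherwise. Each overlap of $\mathcal Q$, and also $S$, equals $\pm(\Phi(p)-\Phi(p'))$, where $p$ and $p'$ are its ends. Form a graph with one edge $pp'$ for each of these paths. Their sum vanishes modulo $2$, so all the degrees are even, and the graph has a cycle. Summing around the cycle with suitable signs, we obtain a nontrivial relation without bridges.

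If the cycle does not use $S$, this contradicts Lemma \ref{one}. If it does, one of $i,k$ is not a member of $\mathcal Q$, and so occurs in exactly one overlap of the relation. This contradicts Lemma \ref{balance}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{independent}]
Suppose \eqref{relation} is nontrivial, and scale it so that the $\tau_{ij}$, $0\le i<j\le n$, are integers with no common factor. By Lemma \ref{parity}, those with $i\ge1$ are even. By Lemmas \ref{bridges} and \ref{balance}, each $\tau_{0i}$ is minus a sum of these, so it is even too. This is a contradiction.
\end{proof}

\part{\rm FINITENESS}

We now confront Propositions \ref{dependent} and \ref{independent}, first for at most six bodies and then for any number.

\section{At most six bodies}

\begin{theorem}\label{main}{\bf (Generic finiteness)}
For each $n\le6$ there are a nonzero polynomial $D\in\mathbb Q[m_1,\dots,m_n]$ and an integer $N$ with the following property. If the masses are positive and $D(m_1,\dots,m_n)\ne0$, then for every $\kappa\ne0$ and all frequencies $\alpha,\beta$:

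(i) for $\kappa<0$, there are at most $N$ classes of relative equilibria in $\mathbb H^3_\kappa$;

(ii) for $\kappa>0$, there are at most $N$ classes of relative equilibria or fixed points in $\mathbb S^3_\kappa$ whose configuration lies on a great sphere.
\end{theorem}

\begin{proof}
By Proposition \ref{plane}, it suffices to bound, for all real $\lambda$, the number of distance vectors of the critical points of \eqref{F}.

Assume first that the masses are algebraically independent over $\mathbb Q$. Let $\lambda$ be arbitrary, and put $K_0=\mathbb Q(m_1,\dots,m_n,\lambda)$. We claim that every entry $c_{ij}$ of such a distance vector is algebraic over $K_0$. Suppose one is not, and put $t=A_{ij}$ if $i\ge1$, or $t=1/A_{0j}$ if $i=0$.

Give $\mathbb Q(m_1,\dots,m_n)$ the lexicographic monomial valuation with $0<v(m_1)\ll\dots\ll v(m_n)$. A valuation extends to any field extension, so we can extend this one to $K_0$. Since $t$ is transcendental over $K_0$, we can extend it to $K_0(t)$ so that $v(t)$ exceeds every value taken on $K_0^*$. Finally, extend it to $\mathbb C$.

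By \eqref{log}, we have $|P_{ij}|=v(t)$ or $|B_j|=v(t)$. So \eqref{scales} holds. The tight paths are dependent by Proposition \ref{dependent} and independent by Proposition \ref{independent}. This proves the claim. The set of distance vectors is therefore countable. It is also semialgebraic, so it is finite.

As the masses and $\lambda$ vary, these sets form a semialgebraic family defined over $\mathbb Q$. The finite sets in such a family have bounded cardinality, which gives $N$. The masses for which some $\lambda$ and $\sigma$ give an infinite set form a semialgebraic set defined over $\mathbb Q$. We have shown that this set contains no point with algebraically independent coordinates. So it has empty interior and lies in the zero set of a nonzero rational polynomial $D$.
\end{proof}

We next let $\lambda\ne0$ vary and fix the moment of inertia instead, as in \cite{DSZ} and \cite{Z}.

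\begin{corollary}\label{inertia}{\bf (Fixed moment of inertia)}
Let $n\le6$, and consider the classes of $\lambda$-configurations for all $\lambda\ne0$.

(i) If $D(m_1,\dots,m_n)\ne0$, they form finitely many points and one-parameter families. For all but finitely many values $I_0$, only finitely many of them satisfy $I=I_0$.

(ii) For each $I_0>0$, only finitely many of them satisfy $I=I_0$, provided that the masses lie outside an algebraic hypersurface depending on $I_0$.
\end{corollary}

\begin{proof}
For each surface of Proposition \ref{plane}, the pairs formed by $\lambda$ and a distance vector make up a semialgebraic set. It has finite fibres over $\lambda$, so its dimension is at most one. A semialgebraic function on such a set has only finitely many infinite fibres. This proves (i).

It follows that the pairs $(m,I_0)$ with infinitely many classes form a semialgebraic subset of $\mathbb R^{n+1}$ of dimension at most $n$. This set is invariant under multiplication by positive numbers, because multiplying the masses and $\lambda$ by a common factor preserves the critical points. So its slice at any $I_0>0$ has dimension at most $n-1$, which proves (ii).
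\end{proof}

\section{Any number of bodies}

To add further bodies in hyperbolic space, we need bounds that remain valid when masses tend to zero.

\begin{lemma}\label{bounds}{\bf (A priori bounds)}
Let $\sigma=-1$, $\lambda>0$, and $\sum m_i\le M$. At every critical point of \eqref{F}, the numbers $c_{0i}$ and $m_im_j/s_{ij}$ are bounded by a constant that depends only on $n$, $M$, and $\lambda$.
\end{lemma}

\begin{proof}
Suppose $d_{0i}\ge n$. Let $X$ be the set of bodies that can be reached from ${\bf q}_i$ by steps, from body to body, of length less than $1$. They lie within distance $n$ of ${\bf q}_i$, and at distance at least $1$ from all the other bodies. Use Fermi coordinates $(s,\rho)$ along the geodesic from ${\bf q}_0$ through ${\bf q}_i$, so that $c_{0j}=\cosh s_j\cosh\rho_j$.

Increase $s$ at unit rate for the bodies of $X$. They move isometrically, with speed at most $\cosh n$, and $s_j\ge d_{0i}-n$ for each of them. The derivative of $F$ vanishes. Dividing it by the total mass of $X$, we find
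$$
\frac\lambda2\sinh\bigl(2(d_{0i}-n)\bigr)\le\frac{M\cosh n}{\sinh^21}.
$$
So all distances are bounded above.

Next move all the bodies along the gradient of $\cosh d({\bf q}_0,\cdot)$. The Hessian of this function is at least the metric, so each $d_{ij}$ grows at a rate at least $d_{ij}$. Hence
$$
\sum_{1\le i<j\le n}\frac{m_im_jd_{ij}}{\sinh^2d_{ij}}\le\lambda\sum_{i=1}^nm_i\cosh d_{0i}\sinh^2d_{0i}.
$$
The right side is bounded, and $d_{ij}/\sinh d_{ij}$ is bounded away from zero. This bounds $m_im_j/s_{ij}$.
\end{proof}

\begin{theorem}\label{many}{\bf (Finiteness with many small masses)}
For each $n\ge7$ there is a nonzero polynomial $D_n\in\mathbb Q[m_1,\dots,m_6]$ with the following property. Let $m_1,\dots,m_6>0$ satisfy $D_n\ne0$, let $\kappa<0$, and let $(\alpha,\beta)\ne(0,0)$. Then there is $\varepsilon>0$ such that $\mathbb H^3_\kappa$ carries only finitely many classes of relative equilibria with frequencies $\alpha,\beta$ whenever
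\begin{equation}\label{small}
0<m_7<\varepsilon,\qquad 0<m_k\le m_{k-1}^{5k^2}\quad(8\le k\le n).
\end{equation}
In particular, for all $n$, $\kappa<0$, and $(\alpha,\beta)\ne(0,0)$, finiteness holds on a nonempty open set of masses.
\end{theorem}

\begin{proof}
The set of $(m_1,\dots,m_6)$ for which the statement fails is semialgebraic over $\mathbb Q$. As before, it suffices to treat algebraically independent $m_1,\dots,m_6$. Fix them and $\lambda>0$, and suppose that no $\varepsilon$ works.

\smallskip
\emph{Step 1: a valuation.} Let $R$ be the real closed field of real Puiseux series, and let $\mathcal V$ be the valuation ring of $R(\sqrt{-1})$, with residue field $\mathbb C$. By curve selection and the transfer principle, there are positive infinitesimals $m_7,\dots,m_n\in R$ that satisfy the second condition in \eqref{small} and have infinitely many classes over $R$. So the set $\Sigma$ of the vectors with coordinates
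\begin{equation}\label{coordinates}
m_im_j/s_{ij},\qquad m_ic_{0i}^2,
\end{equation}
taken over the critical points of \eqref{F}, is infinite. By Lemma \ref{bounds}, these coordinates lie in $\mathcal V$.

Since $\Sigma$ contains a semialgebraic arc, there is an irreducible algebraic curve $X$ over $R(\sqrt{-1})$ that has infinitely many points in $\Sigma$. Let $K$ be an algebraic closure of its function field. The image under \eqref{coordinates} of the set of algebraic solutions is constructible. So the generic point of $X$ comes from an algebraic solution over $K$.

Let $\mathcal A\subset K$ be the $\mathcal V$-algebra generated by the coordinates on $X$. A point of $X\cap\Sigma$ gives a homomorphism $\mathcal A\to\mathcal V$, so the closed fibre of $\operatorname{Spec}\mathcal A\to\operatorname{Spec}\mathcal V$ is nonempty. For a morphism of finite type, the local dimension of the fibres is upper semicontinuous on the source, \cite[13.1.3]{EGA}. The closed fibre therefore has dimension at least one. So there is a prime ideal $\mathfrak p$ in this fibre modulo which some coordinate $t$ is transcendental over $\mathbb C$.

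Choose a valuation $v_1$ of $K$ whose ring dominates $\mathcal A_{\mathfrak p}$. It extends the Puiseux valuation, it is nonnegative on all the coordinates, and the residue of $t$ is transcendental over $\mathbb C$. As in the proof of Theorem \ref{main}, its residue field has a valuation, trivial on $\mathbb Q$, whose composite $v$ with $v_1$ satisfies
$$
0<\mu_1\ll\dots\ll\mu_6\ll-v(t),\qquad \mu_0\ll-v(t).
$$

Let $G_1$ be the convex subgroup formed by the values of $v$ on the units of $v_1$. We saw in the proof of Proposition \ref{dependent} that the coordinates \eqref{coordinates} have valuations $\mu_i+\mu_j-\frac12|P_{ij}|$ and $\mu_i-2|B_i|$ when the corresponding paths are nonempty. When the paths are empty, their valuations are positive. Comparing with \eqref{sizes}, we obtain
$$
\Lambda\in G_1,\qquad \mu_6\ll\Lambda,\qquad \mu_0\ll\Lambda .
$$
Modulo $G_1$, we have $\Lambda=\mu_0=\dots=\mu_6=0$, $\mu_7>0$, and $\mu_k\ge5k^2\mu_{k-1}$ for $k\ge8$.

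\smallskip
\emph{Step 2: the small masses drop out.} By Proposition \ref{dependent}, there is a nontrivial relation. Let $k$ be the largest index that occurs in it, and suppose that $k\ge7$. We compute lengths modulo $G_1$. A path $Q$ of the relation that involves $k$ has length at least $\mu_k/2$.

Every other path of the relation meets $Q$ in length at most $4\mu_{k-1}$. Indeed, the paths that do not involve $k$ are no longer than this, $P_{kj}\cap P_{kl}\subset P_{jl}$, and $B_k$ has no edge in common with any $P_{kj}$. The relation has at most $k(k+1)/2$ paths, and each edge of $Q$ must lie in another of them. Hence
$$
\mu_k\le4k(k+1)\mu_{k-1}.
$$
This is false for $k=7$ and, since $4k(k+1)<5k^2$, also for $k\ge8$.

So the relation involves only the lines $\gamma_1,\dots,\gamma_6$. Proposition \ref{independent}, applied to these lines in the same tree, gives a contradiction.

\smallskip
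For fixed $\lambda$, the masses with finitely many classes form a semialgebraic set. We have shown that it has positive measure, so it has interior points.
\end{proof}

\part{\rm CONCLUSIONS}

We close with an example that marks the limit of the method, and with the questions that remain.

\section{A relation for eight bodies}

Proposition \ref{independent} is false for $n=8$. Take a path $[p,q]$ of length $h_7+h_8-h_5-h_6$. Attach branches $R_1,R_2$ at $p$, of lengths $h_1+h_5$ and $h_2+h_5$, and branches $R_3,R_4$ at $q$, of lengths $h_3+h_6$ and $h_4+h_6$. Let $\gamma_5,\gamma_7,\gamma_6,\gamma_8$ run through the pairs $R_1R_2$, $R_2R_3$, $R_3R_4$, $R_4R_1$, respectively. For $k\le4$, let $\gamma_k$ run through $R_k$ into $[p,q]$ and leave it at distance $h_8-h_5$ from $p$ if $k$ is odd, and $h_7-h_5$ if $k$ is even. Let the three lines in each $R_k$ part at its far end. Then the overlaps satisfy \eqref{ineq}, and
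$$
(P_{18}-P_{15})+(P_{37}-P_{36})=[p,q]=(P_{27}-P_{25})+(P_{48}-P_{46})
$$
is a relation among tight overlaps.

This example is not a continuum of relative equilibria. It shows only that, from eight bodies on, the combinatorial information used here is not enough.

\section{Future perspectives}

The case $n=7$ may be within reach of a longer analysis of the same kind. For larger $n$, one would have to use the equations beyond their dominant terms. The 3-dimensional configurations of $\mathbb S^3_\kappa$ pose a different difficulty, because their distances are not given by cross-ratios on a line. Finally, our proof does not compute the polynomial $D$. We do not know whether any positive masses, in $\mathbb H^3_\kappa$ or in $\mathbb S^3_\kappa$, have infinitely many classes of relative equilibria with the same frequencies.

\end{document}
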